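# A dichotomy for Boolean #CSP on every minor-closed graph class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of #CSP with Boolean domain and algebraic complex weights on every minor-closed graph class, with no bound on degrees. This answers a question of Meng and Pan, whose classification covers several families of classes, including those that forbid a clique. The missing boundary is a single new obstruction: the grid with one extra vertex joined to its second row. A problem that is tractable on planar graphs but hard in general is tractable on a minor-closed class if the class omits one of these graphs, and is #P-hard otherwise. The algorithm rests on a structure theorem in which apex vertices are identified instead of deleted.

## 1 Introduction

This article concerns the counting constraint satisfaction problem (#CSP) over the Boolean domain when the incidence graph of the instance belongs to a minor-closed class. Cai, Lu and Xia [4] classified #CSP on general graphs. Cai and Fu [3] showed that planarity adds one tractable family, which reduces to counting perfect matchings (#PM). We determine exactly which minor-closed classes keep this family tractable.

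### 1.1 #PM on minor-closed graph classes

Every minor-closed class consists of the graphs with no minor in some finite set $\mathcal G$ [26]. We write $[\mathcal G]$ after a problem for its restriction to this class.

The problem #PM is tractable on planar graphs, on graphs of bounded genus [11, 29], and on graphs that forbid a single-crossing minor [5]. Curticapean and Xia [7] proved it #P-hard on $K_8$-minor-free graphs. Thilikos and Wiederrecht [30] completed the classification using *shallow vortex grids*. The graph $S_m$ is the cylindrical grid with $m$ cyclic rows and $4m$ columns, together with the edges
$$(1,4t-3)(1,4t-1),\qquad (1,4t-2)(1,4t)\qquad(1\le t\le m).$$
Let $\mathcal H$ be the class of minors of these graphs. Then #PM$[\mathcal G]$ is tractable if $\mathcal G$ meets $\mathcal H$, and #P-hard otherwise.

### 1.2 #CSP on minor-closed graph classes

The closest earlier work is that of Meng and Pan [21]. Call a signature set $\mathcal F$ *planar-only* if it is tractable on planar graphs and #P-hard in general. For such $\mathcal F$, they proved that $\mathcal H$ is again the boundary when degrees are bounded. For unbounded degrees they proved:

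- tractability on classes that forbid a single-crossing graph;
- hardness on classes that contain all apex graphs, or all of $\mathcal H$.

These results decide every class that forbids one clique. They leave open, for example, the $K_{3,7}$-minor-free graphs. Meng and Pan asked for a dichotomy on arbitrary minor-closed classes.

### 1.3 Our results and approaches

One might expect apex graphs and shallow vortex grids to be the only sources of hardness. In fact, a smaller class, contained in both, is already hard.

**Definition 1.** A graph $G$ is a *shallow apex graph* if it has a vertex $a$, and $G-a$ has a plane drawing, such that every neighbour of $a$ shares a face with some vertex of the outer face. The class of these graphs, including the empty graph, is $\mathcal D$. The graph $D_k$ is the $k\times k$ grid together with a vertex adjacent to the whole second row.

We show in Lemma 12 that $\mathcal D$ consists exactly of the minors of the graphs $D_k$. The signature classes in the following theorem are defined in Section 2.2.

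**Theorem 2.** Let $\mathcal F$ be a finite set of Boolean signatures with algebraic complex values, and let $\mathcal G$ be a finite set of graphs. Then #CSP$(\mathcal F)[\mathcal G]$ is computable in polynomial time in each of the following cases.

1. $\mathcal F\subseteq\mathscr A$ or $\mathcal F\subseteq\mathscr P$.
2. $\mathcal G$ contains a planar graph.
3. $\mathcal F\subseteq\widehat{\mathscr M_P}$ and $\mathcal G$ contains a shallow apex graph.

In every other case it is #P-hard.

| Minor-closed class $\mathcal C$ | $\mathcal F\subseteq\mathscr A$ or $\mathcal F\subseteq\mathscr P$ | $\mathcal F$ planar-only | Other $\mathcal F$ |
|---|---|---|---|
| omits a planar graph | P | P | P |
| contains all planar graphs, but not $\mathcal D$ | P | **P** | #P-hard |
| contains $\mathcal D$ | P | **#P-hard** | #P-hard |

*Table 1. The classification. The bold entries are proved here.*

Both bold entries go strictly beyond [21].

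- **Tractability.** Every single-crossing graph and every $K_{3,t}$ belongs to $\mathcal D$. Thus the algorithm covers $K_{3,t}$-minor-free graphs for every $t$. Already for $t=7$, this class contains all single-crossing graphs.
- **Hardness.** The class $\mathcal D$ lies in $\mathcal H$ and consists of apex graphs, and both inclusions are proper. The graph $K_7\in\mathcal H$ is not apex. A plane triangulation of diameter at least four, with a universal vertex added, is apex but not shallow apex. Indeed, only deletion of the universal vertex makes it planar, and the triangulation has a vertex at distance at least two from its outer triangle.

Together with [21], the theorem also shows that, for planar-only $\mathcal F$, the classifications for bounded and unbounded degree differ exactly on the classes that contain $\mathcal D$ but not $\mathcal H$.

For the algorithm, we reduce to the Ising model. Once the spins of a bounded set of vertices are fixed, that set can be identified into one vertex. We prove that $D_k$-minor-free graphs decompose into pieces that have bounded genus after such an identification. For hardness, we read the grid as a circuit. An external field on its first two rows lets us simulate an interaction between any two spins.

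Several ingredients come from earlier work. The structure theorem starts from [30] and uses rooted grid minors [19]. Section 4.2 adapts important separators [18]. Face covers of rooted graphs were studied in [1, 9], and apices attached to few faces were used algorithmically in [6]. Related structure theorems confine apices to vortices [8, 13]. Replacing pieces behind three-vertex cuts follows [5, 17]. The hardness proof draws on the correspondence between circuits and spin models [31], and on the fact that small additions make matchgate circuits universal [2, 16].

### 1.4 Organization

Section 2 collects the tools. Section 3 states the three results behind Theorem 2 and derives it from them. Sections 4, 5 and 6 prove the structure theorem, the algorithm and hardness, respectively. Section 7 lists further questions.

## 2 Preliminaries

### 2.1 Surfaces, torsos and havens

Parallel edges are ignored in statements about graph structure. We write $N(S)$ for the set of neighbours of $S$ outside $S$. The graph $G/Z$ is obtained from $G-Z$ by adding a vertex $\omega$ adjacent to $N(Z)$.

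Let $\operatorname{eg}(G)$ be the Euler genus of $G$. We use these standard facts [23, 24].

- **(S1)** Euler genus is minor-monotone and additive over components. Identifying two vertices increases it by at most two.
- **(S2)** An $n$-vertex graph of Euler genus at most $\gamma$ has at most $3(n+\gamma)$ edges and no $K_{3,2\gamma+3}$ minor.
- **(S3)** For fixed $\gamma$, one can test $\operatorname{eg}(G)\le\gamma$ and, if so, find an embedding of minimum Euler genus in polynomial time. If $G$ is connected, its faces are open discs.

A *flap* of $U\subseteq V(G)$ is a component of $G-U$. The *torso* $\operatorname{tor}(G,U)$ is obtained from $G[U]$ by making the neighbourhood of each flap a clique.

**Lemma 3.**

1. For $S\subseteq U$, the components of $\operatorname{tor}(G,U)-S$ are the nonempty intersections of $U$ with components of $G-S$.
2. For $U'\subseteq U$, we have $\operatorname{tor}(\operatorname{tor}(G,U),U')=\operatorname{tor}(G,U')$. Taking torsos commutes with deleting or identifying a subset of $U$.
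3. If every flap has at most three neighbours, then $\operatorname{eg}(\operatorname{tor}(G,U))\le\operatorname{eg}(G)$, and every triangle-free minor of the torso is a minor of $G$.

*Proof.* Statements 1 and 2 follow by replacing paths through flaps with edges. For the genus bound, contract each flap to a vertex and draw the new edges alongside its at most three incident edges.

A triangle-free minor has a triangle-free model: take a spanning tree of each branch set and one edge for each required adjacency. Assign each model edge absent from $G$ to a flap that creates it. A flap receives at most two edges, and these have a common end. Contract each flap that receives an edge into such an end. ∎

**Theorem 4 (Thilikos and Wiederrecht [30]).** For every $m$ there are $\alpha,\gamma$ with the following property. For an $S_m$-minor-free graph, one can compute in polynomial time a tree decomposition in which every torso has Euler genus at most $\gamma$ after deletion of at most $\alpha$ vertices.

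**Theorem 5 (Two paths theorem [27, 28]).** Let $s_1,s_2,t_1,t_2$ be distinct vertices of $G$. Exactly one of the following holds, and a witness can be found in polynomial time.

1. There are disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths.
2. Some set $U$ contains the four vertices, every flap of $U$ has at most three neighbours, and $\operatorname{tor}(G,U)$ can be drawn in a disc with $s_1,s_2,t_1,t_2$ on the boundary in this order.

A *haven* of order $\theta$ in $G$ assigns to every $S\subseteq V(G)$ with $|S|<\theta$ a component $\beta(S)$ of $G-S$, so that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$. It induces a haven $S\mapsto\beta(S\cup T)$ in $G-T$, of order $\theta-|T|$.

A set $S$ is a *cover* of $Y$ if $\beta(S)\cap Y=\emptyset$. Let $\kappa(Y)$ be the minimum size of a cover. The set $Y$ is *free* if $\kappa(Y)=|Y|$.

**Theorem 6 (Marx, Seymour and Wollan [19]).** For $1\le p\le g$ there is $K$ with the following property. If $Y$ is a free set of $p$ vertices for a haven of order at least $3K$, then the graph contains a model of the $g\times g$ grid in which each of the first $p$ branch sets of the first row contains one vertex of $Y$.

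In [19] this is stated for tangles of order $K$. To obtain one, orient each separation of order less than $K$ towards the component chosen by the haven. Applying the haven to the union of three separators verifies the tangle axiom.

### 2.2 Counting problems

An instance of #CSP$(\mathcal F)$ applies signatures from $\mathcal F$ to tuples of Boolean variables, with repetitions allowed. Its value is the sum, over all assignments, of the product of these signatures. Its graph is the variable–constraint incidence graph. Arithmetic takes place in a fixed number field.

We identify the values $0,1$ with the spins $+1,-1$. The *spectrum* of a signature $f$ is the function $\varphi$ determined by
$$f(\sigma)=\sum_{x\in\{0,1\}^n}\varphi(x)\prod_i\sigma_i^{x_i}.$$
A symmetric function is written $[\varphi_0,\dots,\varphi_n]$, indexed by Hamming weight. We use the following classes.

- $\mathscr A$ consists of the functions $\lambda\,\chi_{Ax=b}\,\mathrm i^{\sum_j a_jx_j+2\sum_{j<l}b_{jl}x_jx_l}$, where the linear system is over $\mathbb F_2$ and $a_j,b_{jl}$ are integers. A signature belongs to $\mathscr A$ exactly when its spectrum does.
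- $\mathscr P$ consists of products of unary functions, binary equalities and binary disequalities.
- A *matchgate signature* records the weighted perfect matching counts of a plane graph after deleting each subset of some designated vertices, which occur in order on its outer face. The class $\mathscr M_P$ consists of functions that are matchgate signatures under every ordering of their variables.
- $\widehat{\mathscr M_P}$ consists of the signatures with spectrum in $\mathscr M_P$.

**Theorem 7.** Let $\mathcal F$ be finite.

1. #CSP$(\mathcal F)$ is tractable if $\mathcal F\subseteq\mathscr A$ or $\mathcal F\subseteq\mathscr P$, and #P-hard otherwise [4].
2. On planar graphs, it is tractable if $\mathcal F$ is contained in one of $\mathscr A,\mathscr P,\widehat{\mathscr M_P}$, and #P-hard otherwise [3, 20].
3. On every class of bounded treewidth, it is tractable [12].

A *planar gadget* is an instance drawn in the plane with designated external variables on the outer face. It *realizes* the function obtained by summing over the other variables. We disregard known nonzero constant factors.

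**Theorem 8 (Meng and Pan [20]).** Let $f\in\widehat{\mathscr M_P}$ have spectrum $\varphi$.

1. There are a string $s$ and unary functions $w_i$ such that
$$\varphi(x)=h(x\oplus s)\prod_iw_i(x_i),$$
where $h$ is the indicator of even Hamming weight or of Hamming weight one.
2. If $f\notin\mathscr A$, a planar gadget over $f$ realizes a function whose spectrum is a symmetric matchgate signature outside $\mathscr A$.

Statement 1 is their star-gadget theorem written as a formula: the centre is a symmetric matchgate signature, and each binary matchgate on a leg is diagonal or antidiagonal. Statement 2 is their planar left-side gadget theorem. Its auxiliary signatures $[1,0]$, $[1,0,1]$, $[1,0,1,0]$ correspond to our internal variables of degrees one, two and three.

For edge weights $p_e,q_e$, the *Ising partition function* is
$$\operatorname{Is}(G)=\sum_{\sigma\in\{\pm1\}^{V(G)}}\ \prod_{e=uv}\begin{cases}p_e&\sigma_u=\sigma_v,\\q_e&\sigma_u\ne\sigma_v.\end{cases}$$

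**Theorem 9 ([10, 11, 29]).** On graphs of bounded Euler genus, $\operatorname{Is}(G)$ is computable in polynomial time for rational weights.

**Lemma 10.** Suppose the edges are divided into a fixed number $d$ of types, with equal weights within each type. Then $\operatorname{Is}(G)$, as a polynomial in these weights, can be recovered in polynomial time from evaluations on $G$ at positive integer weights.

*Proof.* The polynomial is homogeneous in each pair $(p_j,q_j)$. Set every $p_j=1$ and interpolate on $\{1,\dots,|E(G)|+1\}^d$. ∎

## 3 Main results

Theorem 2 follows from the next three statements.

**Theorem 11.**

1. For every $k$ there is $\theta$ with the following property. Given a $D_k$-minor-free graph $G$ and a set $X$ of $2\theta$ vertices, one can compute in polynomial time sets $Z\subseteq U\subseteq V(G)$ such that:
   - $|Z|<\theta$ and $\operatorname{eg}(\operatorname{tor}(G,U)/Z)\le\theta$;
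   - every flap of $U$ has at most three neighbours in $G/Z$;
   - every flap has fewer than $\theta$ neighbours in $G$ and contains at most $\theta$ vertices of $X$.
2. On $D_k$-minor-free graphs, $\operatorname{Is}$ is computable in polynomial time for positive integer weights. So is #CSP$(\mathcal F)$ for every finite $\mathcal F\subseteq\widehat{\mathscr M_P}$.
3. On $\mathcal D$, computing $\operatorname{Is}$ for positive integer weights is #P-hard. So is #CSP$(\mathcal F)$ whenever $\mathcal F\subseteq\widehat{\mathscr M_P}$ and $\mathcal F\nsubseteq\mathscr A$.

We will use a triangle-free variant $D'_k$ of $D_k$. Start with a grid of $k$ rows and $3k$ columns, and a new vertex $a$. For each $i\le k$, join $(1,3i-2)$ to $(1,3i)$ by a new path of length two, and join $a$ to $(1,3i-1)$.

**Lemma 12.** The class $\mathcal D$ consists exactly of the minors of the graphs $D_k$. Moreover, for $k\ge2$, the graph $D_k$ is a minor of both $D'_k$ and $S_{k+1}$.

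*Proof.* Clearly $D_k\in\mathcal D$. We check that $\mathcal D$ is minor-closed. Edge deletions, and contractions in $G-a$, preserve Definition 1. So do vertex deletions in $G-a$: if an outer vertex is deleted, its faces merge with the outer face. Contracting $av$ amounts to deleting $v$ and joining $a$ to its neighbours. These all lie on the face that contained $v$, which is outer or is incident with an outer vertex. Finally, $G-a$ is planar, and planar graphs belong to $\mathcal D$.

Now let $G\in\mathcal D$. For each neighbour $v$ of $a$, draw a new edge from $v$ to an outer vertex $w(v)$. If $v$ is outer, let $w(v)$ be a new pendant vertex. Otherwise draw the edge in a face supplied by Definition 1. Choosing one target in each inner face avoids crossings.

Expand each target $w$ of degree $d$ into a path of $3d$ vertices along the outer face. Attach its $j$th edge, counted from an outer corner, to vertex $3j-1$ of the path. For each new edge from $v$ to $w(v)$, let $y$ be its end on this path, and let $x,z$ be the path neighbours of $y$. Delete $xy$ and $yz$.

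The resulting graph $G_0$ can be drawn in a disc with these triples $x,y,z$ occurring one after another on the boundary. Adding all edges $xz$ and $ay$ gives a graph with $G$ as a minor: contract each $y$ into its $v$, and contract the restored paths. By discretizing the drawing, $G_0$ has a model in a large grid whose designated branch sets meet the top row in their boundary order. One additional row above it supplies the connections $xz$. Hence $G$ is a minor of some $D_k$.

In $D'_k$, contract each added path to obtain the first row of $D_k$. Contract $(1,3i-1)$ together with $(2,3i-2),(2,3i-1),(2,3i)$ to obtain its second row. Contract consecutive triples in the remaining rows.

In $S_{k+1}$, consider the paths
$$P_t=(1,4t-3),(1,4t-1),(2,4t-1),(2,4t),$$
$$P'_t=(2,4t-3),(2,4t-2),(1,4t-2),(1,4t)$$
for $t\le k$. The concatenations $P_1P'_2P_3\cdots$ and $P'_1P_2P'_3\cdots$ are disjoint paths. Contract the first to the apex, and the $k$ pieces of the second to the first row. Contract consecutive blocks of four in rows $3,\dots,k+1$. This gives $D_k$. ∎

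*Proof of Theorem 2.* Cases 1 and 2 follow from Theorem 7, since forbidding a planar minor bounds treewidth [25]. In case 3, Lemma 12 shows that the class omits some $D_k$, so Theorem 11(2) applies.

Suppose none of the cases holds. Then the class contains all planar graphs. If $\mathcal F\nsubseteq\widehat{\mathscr M_P}$, apply Theorem 7(2). Otherwise $\mathcal G\cap\mathcal D=\emptyset$. As $\mathcal D$ is minor-closed, the class contains $\mathcal D$, and Theorem 11(3) applies. ∎

## 4 The structure of graphs that forbid a shallow apex minor

This section proves Theorem 11(1). We may assume $k\ge2$.

### 4.1 Overview of the proof

Theorem 4 supplies a piece of bounded genus and a bounded apex set. We first arrange that every flap has at most three neighbours when the apex set counts as one vertex. We then show that the relevant neighbours of the apex set all share faces with a bounded set of vertices. Identifying this set with the apices keeps the genus bounded. Failure at either stage produces a $D'_k$ minor.

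Throughout this section, *bounded* means bounded by a function of $k$ alone. No such bound depends on $\theta$. We choose $\theta$ last, so that all applications of havens and of Theorem 6 are valid.

### 4.2 Extending free sets

Let $J$ be a graph with a haven $\beta$ whose order is sufficiently large in terms of the integers $p,q$ below.

**Lemma 13.** Suppose $\kappa(Y)\le q$. Choose a minimum cover $S^*$ of $Y$ with $\beta(S^*)$ inclusion-minimal. For every cover $S$ with $|S|\le q$, there is a cover $S'$ satisfying
$$|S'|\le|S|,\qquad \beta(S')\subseteq\beta(S)\cap\beta(S^*).$$
In particular, $\beta(S^*)\subseteq\beta(S)$ for every minimum cover $S$.

*Proof.* Put $B=\beta(S)$ and $B^*=\beta(S^*)$. Each $P\in\{B\cap B^*,B\cup B^*\}$ contains $\beta(S\cup S^*)$ and has $N(P)\subseteq S\cup S^*$. Thus $\beta(N(P))$ meets $P$, and so lies in $P$. In particular, $N(P)$ covers $Y$. Submodularity gives
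$$|N(B\cap B^*)|+|N(B\cup B^*)|\le|S|+|S^*|.$$
The second term is at least $|S^*|$, so take $S'=N(B\cap B^*)$. If $S$ is minimum, then so is $S'$, and the choice of $S^*$ gives $\beta(S')=B^*$. ∎

**Lemma 14.** Suppose $p=\kappa(Y)\le q$. There is a set $Z$ of fewer than $(q+1)^{q-p+1}$ vertices with the following property. For every cover $S$ of $Y$ with $|S|\le q$, some set $S_0$ satisfies
$$|S_0|\le|S|-p,\qquad\beta(Z\cup S_0)\subseteq\beta(S).$$

*Proof.* Induct on $q-p$. Choose $S^*$ as in Lemma 13. Every $v\in S^*$ has a neighbour in $\beta(S^*)$, since otherwise $S^*-v$ would be a cover. Put
$$Y_v=(V(J)\setminus\beta(S^*))\cup N(v).$$
The choice of $S^*$ implies $\kappa(Y_v)>p$. Let $Z$ be the union of $S^*$ and the sets supplied by induction for those $Y_v$ with $\kappa(Y_v)\le q$. Its size is at most $q(q+1)^{q-p}$.

Given $S$, take $S'$ from Lemma 13. If $S^*\subseteq S'$, use $S_0=S'\setminus S^*$. Otherwise choose $v\in S^*\setminus S'$. This vertex is outside both $S'$ and $\beta(S')$, so it has no neighbour in $\beta(S')$. Hence $S'$ covers $Y_v$, and induction supplies $S_0$. ∎

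Call $r\notin Z$ *$Z$-central* if $r\in\beta(Z\cup S)$ for every set $S$ of at most two vertices that does not contain $r$.

**Lemma 15.** For every free set $Y$ of size $p$, there is $Z\supseteq Y$ with $|Z|\le p+(p+3)^3$ such that:

1. If a three-element set $\tau$ meets $\beta(Z\cup S)$ for every $|S|\le2$, then $\tau\cap Y=\emptyset$ and $Y\cup\tau$ is free.
2. If $r$ is $Z$-central, then $Y$ can be extended by three neighbours of $r$ to a free set of size $p+3$ in $J-r$.

*Proof.* Add $Y$ to the set from Lemma 14 with $q=p+2$.

For statement 1, if $\tau$ met $Z$, then $S=\tau\setminus Z$ would violate the hypothesis. A cover of $Y\cup\tau$ of size at most $p+2$ would also violate it, by Lemma 14.

For statement 2, first note that $Y$ is free in $J-r$. Otherwise a cover in $J$ of size at most $p$ would contain $r$, and Lemma 14 would give $r\notin\beta(Z)$.

Add neighbours of $r$ while preserving freeness in $J-r$. Suppose this stops at $Y'$ with $|Y'|\le p+2$. For each remaining neighbour $w$, some minimum cover of $Y'$ in $J-r$ also covers $w$. By Lemma 13, a single such cover $S^*$ covers $Y'\cup N(r)$.

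The set $B=\beta(S^*\cup\{r\})$ contains no neighbour of $r$. It is therefore a component of $J-S^*$, so $B=\beta(S^*)$. Lemma 14 gives $|S_0|\le2$ with $\beta(Z\cup S_0)\subseteq B$. Now $\beta(Z\cup S_0\cup\{r\})$ also contains no neighbour of $r$, so it equals $\beta(Z\cup(S_0-r))$. This contradicts centrality. ∎

### 4.3 Finding the forbidden minor

Fix a vertex $a$ of a graph $J$, and a model in $J-a$ of a grid with $k$ rows. Let $B_1,B_2,\dots$ be its top-row branch sets. The sets in the next two definitions are connected and avoid both the model and $a$.

- A *shield* at $x<y<z$ is a pair of disjoint sets. The first is adjacent to $B_x$ and $B_z$, and the second is adjacent to $B_y$ and $a$.
- A *bridge* at $x<z$ is a set adjacent to $B_x$, $B_z$ and $a$.

In both cases the *interval* is $[x,z]$.

**Lemma 16.**

1. If there are $k$ disjoint shields with disjoint intervals, then $J$ has a $D'_k$ minor.
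2. Suppose there are $9k^2M$ disjoint bridges whose interval endpoints are all distinct. Then $M$ of them have disjoint intervals, or $J$ has a $D'_k$ minor.

*Proof.* For statement 1, merge unused columns into neighbouring ones. Contract the first set of each shield to a vertex and the second into $B_y$.

For statement 2, if there are no $M$ disjoint intervals, then some point lies in $9k^2$ intervals. By the Erdős–Szekeres theorem, we can choose $3k$ of these bridges $Q_i$ with $x_i$ increasing and $z_i$ monotone. Every $x_i$ is smaller than every $z_j$. Restrict the grid model to the columns up to $x_{3k}$. The sets
$$Q_{3i-2}\cup Q_{3i}\cup\bigcup_{j\text{ between }z_{3i-2}\text{ and }z_{3i}}B_j\qquad\text{and}\qquad Q_{3i-1}$$
form a shield, where the union includes both ends of the range. These $k$ shields satisfy statement 1. ∎

### 4.4 Frames

Let $G,X$ be as in Theorem 11(1). Suppose some set $S$ with $|S|<\theta$ leaves at most $\theta$ vertices of $X$ in each component of $G-S$. Then $U=Z=S$ works, and we can find it by exhaustive search.

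Otherwise, let $\beta(S)$ be the unique component containing more than $\theta$ vertices of $X$. This is a haven of order $\theta$.

A *frame* is a pair $(U,A)$, with $A\subseteq U$, such that every flap of $U$ contains at most $\theta$ vertices of $X$. Its *graph* is
$$H=\operatorname{tor}(G,U)-A.$$
By Lemma 3, $\beta_H(S)=\beta(A\cup S)\cap U$ is a haven of order $\theta-|A|$ in $H$. The intersection is nonempty because no flap contains more than $\theta$ vertices of $X$. Our sets $A$ will be bounded, so $H$ will always have at least five vertices.

By Lemma 12, $G$ has no $S_{k+1}$ minor. Apply Theorem 4. Every tree decomposition has a bag whose flaps each contain at most half of $X$. Such a bag gives a frame with $|A|\le\alpha$ and $\operatorname{eg}(H)\le\gamma$.

We simplify frames by three rules.

- **(R1)** If deleting at most three vertices lowers $\operatorname{eg}(H)$, move them into $A$.
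- **(R2)** If $|S|\le2$ and $H-S$ has a component $D\ne\beta_H(S)$, remove $D$ from $U$.
- **(R3)** Do the same when $S$ is a triangle of $H$.

Under (R2) or (R3), the new flap is the component of $G-A-S$ containing $D$. It differs from $\beta(A\cup S)$, so we still have a frame. Each rule replaces $H$ by a minor. Thus any sequence of rules uses (R1) at most $\gamma$ times. If (R2) does not apply, $H$ is 3-connected.

**Lemma 17.** Embed $H$ in a surface of minimum Euler genus. If (R1) and (R2) do not apply, every face is bounded by a cycle. If (R3) does not apply either, every triangle bounds a face and $H$ contains no $K_4$.

*Proof.* Suppose $|S|\le3$, the graph $H-S$ is connected, and a simple closed curve avoids its drawing. If the curve were noncontractible, cutting along it would embed $H-S$ in a surface of smaller Euler genus, contrary to (R1). Thus it bounds a disc.

We may choose this disc to avoid $H-S$. Indeed, if $H-S$ lies inside it, then $H-S$ is planar. By (R1) the surface is a sphere, and we take the other side.

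A face with two corners at a vertex $v$ gives a curve meeting $H$ only in $v$, with neighbours of $v$ on both sides. This is impossible by the preceding observation with $S=\{v\}$. Hence faces are bounded by cycles.

If (R3) does not apply, the observation applied to a triangle shows that it bounds a face. The four facial triangles of a $K_4$ would form the whole surface, forcing $H=K_4$. ∎

**Lemma 18.** Let $(U,A)$ be a frame with graph $H$. Move a bounded set $Z\subseteq V(H)$ into $A$, and apply any sequence of (R1) and (R2) that ends with a 3-connected graph $H'$. Let $Z'\supseteq Z$ contain all vertices moved into $A$. Then:

1. Every flap of $V(H')$ in $H-Z'$ has at most two neighbours.
2. For every $S\subseteq V(H)$ with $|S|\le2$, we have $V(H')\setminus S\subseteq\beta_H(Z\cup S)$.

*Proof.* Both rules preserve statement 1.

For statement 2, delete from $H'$ its vertices in $S$. For every flap in statement 1 that meets $S$ and has two neighbours, delete the edge between those neighbours. At most two vertices or edges are deleted in total, so the result is connected. Consequently $V(H')\setminus S$ lies in one component of $H-Z'-S$.

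The component $\beta_H(Z'\cup S)$ meets $V(H')$, because the final pair is a frame. It therefore contains $V(H')\setminus S$. Finally, $\beta_H(Z'\cup S)\subseteq\beta_H(Z\cup S)$. ∎

### 4.5 Reducing the neighbourhoods of flaps

Call a flap *tame* if it has at most three neighbours in $G/A$. Enlarging $A$ preserves tameness, and a flap created by (R2) is tame.

**Lemma 19.** One can compute in polynomial time a frame such that $A$ is bounded, $\operatorname{eg}(H)\le\gamma$, all flaps are tame, and neither (R1) nor (R2) applies.

*Proof.* Apply all three rules exhaustively. Now $|A|\le a_1:=\alpha+3\gamma+1$. By Lemma 17, every flap has at most three neighbours in $H$.

**Step 1: opening triangles.** For a triangle $\tau$ of $H$, let $F_\tau$ be the union of the flaps $C$ with $N(C)\setminus A=\tau$. Let $G_\tau$ have vertex set $F_\tau\cup\tau\cup A$ and all edges of $G$ with an end in $F_\tau$. Consider only those $\tau$ for which $F_\tau$ has a neighbour in $A$.

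Call $\tau$ *blocked* if, for every labelling $\tau=\{x,y,z\}$, the graph $G_\tau/A$ contains disjoint $x$–$z$ and $y$–$\omega$ paths.

If $\tau$ is not blocked, Theorem 5 supplies a set $U_\tau\subseteq F_\tau$. The components of $F_\tau-U_\tau$ each have at most three neighbours in $G/A$. The corresponding torso can be drawn in a disc with $\tau$ on its boundary. Add $U_\tau$ to $U$, delete $\omega$ from this drawing, and insert the drawing into the face bounded by $\tau$.

After doing this for all unblocked triangles, we have a frame with $\operatorname{eg}(H)\le\gamma$. Each flap is tame or lies in $F_\tau$ for a blocked triangle $\tau$. From now on, $H$ denotes the graph of this frame.

**Step 2: separating blocked triangles.** We claim that there is a bounded set $Z_1$ such that, for every blocked $\tau$,
$$\tau\cap\beta_H(Z_1\cup S)=\emptyset\quad\text{for some }S\text{ with }|S|\le2.\tag{1}$$

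Put $N=9k^3a_1$, and start with $Y=\emptyset$. Apply Lemma 15 to $Y$. Either the resulting set satisfies (1) for all blocked triangles, or we can add a blocked triangle to $Y$ while keeping it free. Suppose we obtain $N$ disjoint triangles $\tau_1,\dots,\tau_N$ in this way.

Theorem 6 gives a model of the $3N\times3N$ grid whose first-row branch sets $L_1,\dots,L_{3N}$ each contain one vertex of $Y$. Discard the horizontal edges of the first row, and lift the model to $G-A$ as in Lemma 3(3). No model edge joins two vertices of $Y$, so the lifted model avoids all $F_{\tau_i}$. Keep the notation $L_j$ for the enlarged branch sets. We use rows $2,\dots,k+1$ as the grid of Section 4.3.

Suppose $\tau_i$ meets $L_x,L_y,L_z$, where $x<y<z$. Since it is blocked, there are disjoint paths through $F_{\tau_i}$ from $L_x$ to $L_z$ and from $L_y$ to some vertex of $A$. For at least $9k^3$ triangles, this vertex is the same vertex $a$.

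For each of these triangles, the two paths and the three sets $L_j$ give a shield. Also, $L_x\cup L_y\cup L_z\cup F_{\tau_i}$ is a bridge with the same interval. Lemma 16, with $M=k$, gives a $D'_k$ minor. This contradicts Lemma 12 and proves the claim.

**Step 3: removing them.** Find $Z_1$ by exhaustive search and move it into $A$. Apply (R1) and (R2) exhaustively. By (1) and Lemma 18, no blocked triangle is contained in the final graph. Thus every surviving flap of a blocked triangle has at most two neighbours in that graph, and is tame. All other flaps are tame too. ∎

### 4.6 Placing the neighbours of the apices on faces

Fix the frame from Lemma 19, and let $a_2\ge1$ be the bound on $|A|$. Embed $H$ as in Lemma 17. A *root* is a vertex of $H$ adjacent to $A$ in $\operatorname{tor}(G,U)$.

**Lemma 20.** There is a bounded set $Z_2\subseteq V(H)$ such that every $Z_2$-central root shares a face with a vertex of $Z_2$.

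*Proof.* Put $M=25(k+\gamma)$ and $N=9k^2Ma_2+1$. Form $H^\circ$ by adding a vertex in every face, adjacent to all vertices of that face. Then $\operatorname{eg}(H^\circ)\le\gamma$.

For $r\in V(H)$, let $O(r)$ contain the other vertices that share a face with $r$. Let $K(r)$ consist of $r$ and the new vertices in its incident faces. This set is connected in $H^\circ$ and adjacent to every vertex of $O(r)$. If $r,r'$ share no face, then $K(r)$ and $K(r')$ are disjoint.

**Step 1: choosing roots.** We try to choose roots $r_1,\dots,r_N$, and three neighbours of each, called its *terminals*, such that:

- no two chosen roots share a face;
- no vertex lies in four of the sets $O(r_i)$;
- the terminals are distinct and form a free set in $H-\{r_1,\dots,r_N\}$.

Suppose $m<N$ roots have been chosen with these properties. Let $Z$ contain these roots, all vertices lying in three of the sets $O(r_i)$, and the set that Lemma 15 supplies for their terminals in $H-\{r_1,\dots,r_m\}$.

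Any three sets $O(r_i)$ have at most $2\gamma+2$ common vertices, by (S2) applied to the three sets $K(r_i)$. Hence $Z$ is bounded. If $Z$ satisfies the lemma, we stop. Otherwise some $Z$-central root shares no face with a vertex of $Z$. Choosing it as $r_{m+1}$ preserves the first two properties, and Lemma 15(2) gives the third.

It remains to derive a contradiction from $N$ chosen roots.

**Step 2: finding a grid that avoids their faces.** Apply Theorem 6 to the terminals in $H-\{r_1,\dots,r_N\}$, with
$$g=k\bigl(N(2\gamma+2)+1\bigr)+3N+1.$$
Discard the root with a terminal in column 1. Call the part of a row in columns $2,\dots,3N$ a *segment*.

Each $O(r_i)$ meets at most $2\gamma+2$ segments. Otherwise these segments, together with $K(r_i)$, column 1 and column $3N+1$, would give a $K_{3,2\gamma+3}$ minor in $H^\circ$.

Thus some $k$ consecutive segments below the first row avoid every $O(r_i)$. Use them as the grid of Section 4.3, with top-row branch sets $B_j$. Let the *leg* $L_j$ be the union of the branch sets of column $j$ above this grid. It is connected, contains one terminal, and is adjacent to $B_j$. Each remaining root has three legs.

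At least $9k^2M$ remaining roots are adjacent in $\operatorname{tor}(G,U)$ to the same $a\in A$. Put
$$J=\operatorname{tor}(G,U)-(A\setminus\{a\}).$$
All flaps are tame and $D'_k$ is triangle-free. By Lemma 3(3), applied in $G-(A\setminus\{a\})$, the graph $J$ has no $D'_k$ minor.

Each of these roots, together with its legs, is a bridge from its first to its last leg position. Lemma 16 therefore gives $M$ roots with disjoint intervals.

**Step 3: removing intersections.** Define two graphs on these $M$ roots.

In the first, join $r_i$ and $r_j$ if $O(r_i)$ meets a leg of $r_j$, or vice versa. This is a minor of $H^\circ$: contract each $K(r_i)$ together with its legs.

In the second, join them if $O(r_i)\cap O(r_j)\ne\emptyset$. Contract each $K(r_i)$ and retain its edges to $O(r_i)$. Each vertex of $\bigcup_iO(r_i)$ then has degree at most three. The second graph is a torso of this minor, so it also has Euler genus at most $\gamma$.

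By (S2), the union of the two graphs has at most $6(M+\gamma)\le12M$ edges. It has an independent set of size $M/25=k+\gamma$. Keep these roots.

**Step 4: making shields.** Let a kept root $r$ have terminals $t_x,t_y,t_z$ in legs $L_x,L_y,L_z$, where $x<y<z$. Consider the corners at $r$ between $rt_x$ and $rt_z$, on the side not containing $rt_y$. Their faces are bounded by cycles. Deleting $r$ from these cycles and concatenating the resulting paths gives a walk $W\subseteq O(r)$ from $t_x$ to $t_z$.

If $W$ avoids $L_y$, then
$$\bigl(L_x\cup W\cup L_z,\ \ L_y\cup\{r\}\bigr)$$
is a shield. By Step 3, shields obtained from different roots are disjoint.

Suppose instead that $W$ meets $L_y$. Draw a small circle around $r$, meeting the three terminal edges at $p_x,p_y,p_z$. One of the faces just considered contains a curve to $L_y$ from a point $q$ of the circle. The point $q$ lies on the arc from $p_x$ to $p_z$ that avoids $p_y$. Use the circle, this curve, and the parts of the terminal edges outside the circle. They give a $K_{3,3}$ model drawn in the surface, with sides
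$$\{p_x\},\ \{p_z\},\ L_y\qquad\text{and}\qquad\{p_y\},\ \{q\},\ L_x\cup L_z\cup B_x\cup B_{x+1}\cup\dots\cup B_z.$$
These drawings are disjoint for different roots, since the roots have disjoint intervals and share no face. By (S1), this case occurs for at most $\gamma$ roots.

At least $k$ shields remain. Lemma 16(1) gives a $D'_k$ minor in $J$, a contradiction. ∎

### 4.7 Identifying the apices

*Proof of Theorem 11(1).* Find $Z_2$ by exhaustive search and put $Z=A\cup Z_2$. Starting from $(U,Z)$, apply (R2) exhaustively. Let $(U',Z)$ be the resulting frame and $H'$ its graph. All its flaps are tame. By Lemma 18, every vertex of $H'$ is $Z_2$-central in $H$.

In every face of $H$ that meets $Z_2$, join one of its vertices in $Z_2$ to all its other vertices. The resulting graph $H^+$ has Euler genus at most $\gamma$. Compare
$$P=\operatorname{tor}(G,U)/Z\qquad\text{and}\qquad P^+=H^+/Z_2.$$
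Both become $H-Z_2$ when $\omega$ is deleted. Hence the set $U^*=V(H')\cup\{\omega\}$ has the same flaps in both.

By Lemma 18, each such flap has at most two neighbours in $H'$. As $H$ is 3-connected, it also has a neighbour in $Z_2$. Its neighbourhood is therefore the same in $P$ and $P^+$, and has size at most three.

If $v\in V(H')$ is adjacent to $\omega$ in $P$, then $v$ is adjacent to $Z_2$ in $H$ or is a central root. In either case, using Lemma 20, it is adjacent to $\omega$ in $P^+$. It follows that
$$\operatorname{tor}(G,U')/Z=\operatorname{tor}(P,U^*)\subseteq\operatorname{tor}(P^+,U^*).$$
By Lemma 3(3) and (S1), this graph has Euler genus at most $\gamma+2|Z_2|$.

The set $Z$ is bounded, and each flap has at most $|Z|+3$ neighbours in $G$. Thus $(U',Z)$ meets all requirements for sufficiently large $\theta$. The construction uses only Theorems 4 and 5, (S3), and exhaustive searches over sets of bounded size. It runs in polynomial time. ∎

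## 5 An algorithm for #CSP on graphs that forbid a shallow apex minor

This section proves Theorem 11(2). We first treat the Ising model and then reduce #CSP to it on the same graph.

### 5.1 Computing the Ising partition function

Fix $k$ and its constant $\theta$. For $|X|<2\theta$, the *table* of $(G,X)$ lists, for every assignment to $X$, the sum of the weights of its extensions to $G$. Its entries are positive integers of polynomial length. The table is invariant under flipping all spins. We compute it recursively; the case $X=\emptyset$ gives $\operatorname{Is}(G)$.

**Recursive calls.** If $|V(G)|\le2\theta$, use exhaustive summation. Otherwise extend $X$ to a set $X'$ of size $2\theta$, and apply Theorem 11(1) to obtain $U,Z$.

For each flap $C$, let $G_C$ have vertex set $C\cup N(C)$ and all edges with an end in $C$. Put $X_C=N(C)\cup(C\cap X')$. Then $|X_C|<2\theta$, and we recursively compute the table of $(G_C,X_C)$.

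The sets $V(G_C)\setminus X_C=C\setminus X'$ are disjoint and avoid $X'$. Thus each call that is not a base case can be charged to a different vertex, chosen from its set $X'\setminus X$. There are polynomially many calls.

**Combining tables.** Put
$$Z'=Z\cup(X'\cap U)\cup\bigcup_{C\cap X'\ne\emptyset}N(C).$$
We have added at most $6\theta$ vertices to $Z$. Therefore $\operatorname{tor}(G,U)/Z'$ has bounded Euler genus, and each flap has at most three neighbours in $G/Z'$.

There are boundedly many assignments $\xi$ to $X'\cup Z'$. It suffices to compute the sum over the extensions of each one. Once $\xi$ is fixed, every flap meeting $X'$ contributes a known constant.

In all other factors, replace the fixed spin $\xi_z$, for $z\in Z'$, by $\xi_z\sigma_\omega$. Summing also over $\sigma_\omega$ doubles the answer, by flip symmetry. An edge of $G[U]$ now contributes an Ising edge weight or a constant. A flap contributes a positive, flip-invariant function of at most three spins, which form a clique in $\operatorname{tor}(G,U)/Z'$.

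Every such function is a product of a constant and Ising edge weights. For at most two spins this is immediate. For three, let $t_0$ be its value when they agree, and $t_i$ its value when spin $i$ differs from the other two. It equals
$$t_0\prod_{i<j}w_{ij}^{[\sigma_i\ne\sigma_j]},\qquad w_{ij}=\sqrt{\frac{t_it_j}{t_0t_l}},\qquad\{i,j,l\}=\{1,2,3\}.$$
We have obtained an Ising instance of bounded Euler genus.

**Precision.** The desired answer is an integer at most $2^L$, for a known polynomially bounded $L$. With $n=|V(G)|$, there are at most $3n$ square roots. Approximate each by a positive rational with relative error at most $2^{-L}/(100n)$, and apply Theorem 9. All summands are positive, so the resulting absolute error is less than $1/2$. Rounding recovers the exact answer. Every table is therefore stored exactly, and the total running time is polynomial.

### 5.2 Transforming #CSP into the Ising model

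Let $\mathcal F\subseteq\widehat{\mathscr M_P}$, and consider an instance with $n$ variables and incidence graph $G$. Here we keep parallel edges. Expand each constraint by its spectrum and sum over the spins. The value becomes
$$2^n\sum_x\prod_{\text{constraints }u}\varphi_u(x|_u),$$
where $x\in\{0,1\}^{E(G)}$ has even degree at every variable vertex.

Substitute the forms from Theorem 8(1). The indicator of $|y|=1$ is the coefficient of $\varepsilon$ in $[\,|y|\text{ odd}\,]\,\varepsilon^{|y|}$, and this expression has no constant term. If $q$ constraints use this indicator, the value is therefore $2^n$ times the coefficient of $\varepsilon^q$ in
$$\sum_x\prod_eW_e(x_e).$$
Here $x$ has a prescribed degree parity at every vertex. The values of $W_e$ are polynomials in $\varepsilon$ from a finite list depending only on $\mathcal F$.

Solve the parity conditions over $\mathbb F_2$. If there is no solution, the answer is zero. Otherwise choose a solution $x^0$, and put $a_e=W_e(x^0_e)$ and $b_e=W_e(1-x^0_e)$. Translating by $x^0$ turns the sum into
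$$\sum_{x\text{ with all degrees even}}\ \prod_ea_e^{1-x_e}b_e^{x_e}=2^{-|V(G)|}\sum_\sigma\prod_{e=uv}(a_e+b_e\sigma_u\sigma_v).$$
This is an Ising partition function on $G$ with a fixed number of edge types. Lemma 10 and Section 5.1 compute it as a polynomial in $\varepsilon$. This proves Theorem 11(2). ∎

## 6 Hardness for #CSP on shallow apex graphs

This section proves Theorem 11(3). Call a grid together with a vertex $a$ adjacent to its first two rows a *two-row apex grid*. Every such graph belongs to $\mathcal D$.

### 6.1 Reducing to a problem on two-row apex grids

**Lemma 21.** It is #P-hard to compute
$$\sum_\sigma\prod_{e=uv}(1+b_e\sigma_u\sigma_v)\tag{2}$$
on two-row apex grids with $b_e\in\{0,1,\pm\mathrm i,\pm\tfrac12\}$.

*Proof.* The signature $[3,1,3]$ belongs to neither $\mathscr A$ nor $\mathscr P$. By Theorem 7(1), it is #P-hard to compute
$$T=\sum_{s\in\{\pm1\}^n}\prod_{uv\in E}\bigl(1+\tfrac12s_us_v\bigr)$$
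for a multigraph on $\{1,\dots,n\}$. Loops only contribute constants, so assume there are none and $n\ge2$.

Consider matrices indexed by $\{\pm1\}^n$. Let $\mathsf Z_j$ multiply by spin $j$, let $\mathsf X_j$ flip that spin, and put $\mathsf Y_j=\mathrm i\mathsf X_j\mathsf Z_j$. The *generators* are
$$\mathsf X_j,\qquad\mathsf Z_j\mathsf Z_{j+1},\qquad\mathsf Z_1,\qquad\mathsf Z_2.$$
A *gate* is $1\pm\mathrm iP$ for a generator $P$, or one of $1+\mathsf Z_1$, $1+\mathsf Z_j\mathsf Z_{j+1}$ and $1\pm\frac12\mathsf Z_2$.

The sum of all entries of a product of $m$ gates is a known nonzero multiple of (2) on a grid with $n$ rows and $m+1$ columns. To see this, use one column for each index in the matrix product.

- Between consecutive columns, an unaffected spin contributes $\frac12(1+\sigma\sigma')$.
- A gate $1\pm\mathrm i\mathsf X_j$ contributes $\frac{1\pm\mathrm i}{2}(1\mp\mathrm i\sigma\sigma')$ in row $j$.
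- A diagonal gate contributes a vertical edge, or an edge from row 1 or 2 to the apex with $\sigma_a=1$.

Unused edges have $b_e=0$. Summing over $\sigma_a$ doubles the value.

For a generator $P$, we have $(1+\mathrm iP)^{-1}=\frac12(1-\mathrm iP)$. Conjugation by $1+\mathrm iP$ fixes matrices that commute with $P$. It sends a matrix $Q$ that anticommutes with $P$ to $\mathrm iPQ$. Labelling each arrow by $P$ and omitting signs, we obtain
$$\mathsf Z_2\xrightarrow{\mathsf X_2}\mathsf Y_2\xrightarrow{\mathsf Z_1\mathsf Z_2}\mathsf Z_1\mathsf X_2\xrightarrow{\mathsf X_1}\mathsf Y_1\mathsf X_2\xrightarrow{\mathsf Z_1}\mathsf X_1\mathsf X_2$$
and
$$\mathsf X_j\xrightarrow{\mathsf Z_j\mathsf Z_{j+1}}\mathsf Y_j\mathsf Z_{j+1}\xrightarrow{\mathsf X_j}\mathsf Z_j\mathsf Z_{j+1}\xrightarrow{\mathsf X_{j+1}}\mathsf Z_j\mathsf Y_{j+1}\xrightarrow{\mathsf Z_j\mathsf Z_{j+1}}\mathsf X_{j+1}.$$

The second sequence acts only on spins $j,j+1$. For $u<v$, use it to move the second factor of $\mathsf X_1\mathsf X_2$ to position $v$, and then the first to position $u$. We obtain a product $V$ of $O(n)$ gates with $V\mathsf Z_2V^{-1}=\pm\mathsf X_u\mathsf X_v$, and the sign is computable along the way. Hence
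$$1+\tfrac12\mathsf X_u\mathsf X_v=V\bigl(1\pm\tfrac12\mathsf Z_2\bigr)V^{-1}$$
is a known multiple of a product of $O(n)$ gates.

Put
$$R=\prod_{uv\in E}\bigl(1+\tfrac12\mathsf X_u\mathsf X_v\bigr),\qquad\Pi=(1+\mathsf Z_1)\prod_{j<n}(1+\mathsf Z_j\mathsf Z_{j+1}).$$
Diagonalizing the commuting matrices $\mathsf X_j$ gives $\operatorname{tr}R=T$. As $R$ is a linear combination of spin flips, every diagonal entry equals $2^{-n}T$. The only nonzero entry of $\Pi$ is $2^n$, on the diagonal at the all-plus assignment. The entries of $\Pi R\Pi$ therefore sum to $2^nT$. This is a polynomial-time reduction. ∎

Lemmas 21 and 10 prove the assertion about $\operatorname{Is}$ in Theorem 11(3).

### 6.2 Realizing an Ising edge

**Lemma 22.** For every $f\in\widehat{\mathscr M_P}\setminus\mathscr A$, a planar gadget over $f$ realizes $1+\rho\sigma\sigma'$ for some $\rho$ with $|\rho|\notin\{0,1\}$.

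*Proof.* By Theorem 8(2), we can realize a function with a symmetric matchgate spectrum outside $\mathscr A$. Up to a scalar, this spectrum has one of the following forms [14], where $n$ is its arity. Summing out a variable fixes the corresponding coordinate of the spectrum to zero.

**Case 1:** $[0,1,0,\dots,0]$ or $[0,\dots,0,1,0]$, with $n\ge3$. Take a copy and its mirror image, identify $n-1$ corresponding variables, and sum over them. The result is proportional to $(n-1)+\sigma\sigma'$ or to $1+(n-1)\sigma\sigma'$.

**Case 2:** $[1,0,r]$, with $r^4\ne0,1$. If $|r|\ne1$, take $\rho=r$. Otherwise two copies in parallel give $(1+r^2)+2r\sigma\sigma'$. Then $|\rho|=1/|\operatorname{Re}r|>1$.

**Case 3:** $[1,0,r,0,r^2,\dots]$, with $n\ge3$ and $r^2\ne0,1$. If $r^4\ne1$, sum out variables to reach Case 2. Otherwise $r=\pm\mathrm i$. Sum out all but three variables, and identify two of those. This gives $(1+r)+2r\sigma\sigma'$, so $|\rho|=\sqrt2$.

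**Case 4:** $[0,1,0,r,0,r^2,\dots]$, with $n\ge3$ and $r^2\ne0,1$. Summing out variables gives the spectra $[0,1,0,r]$ and $[0,1,0]$. Attaching the latter to a variable complements that coordinate of the spectrum. Doing so at all three variables of the former gives $[r,0,1,0]$, which falls under Case 3.

All these constructions are planar. ∎

### 6.3 Reduction after realizing

Choose $f\in\mathcal F\setminus\mathscr A$, and take the gadget from Lemma 22. A chain of $j$ copies realizes $1+\rho^j\sigma\sigma'$, and the numbers $\rho^j$ are distinct.

Given an instance of (2) with $m$ edges, replace its six possible edge weights by indeterminates. The resulting polynomial is determined by its values on $\{\rho,\dots,\rho^{m+1}\}^6$. Each value is obtained from a #CSP$(\mathcal F)$ instance of polynomial size, by replacing edges with chains of gadgets.

It remains to check that these instances have shallow apex incidence graphs. Draw the gadget for each grid edge in a thin neighbourhood of that edge. For a vertex $v$ in row 1 or 2, choose a face incident with both $v$ and a first-row vertex. Draw the gadget for $av$, with $a$ deleted, inside that face and attached at $v$.

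Both external variables of this gadget lie on its outer face. Thus all its neighbours of $a$ lie on the chosen face. The first-row vertices remain on the outer face of the whole drawing. Definition 1 is satisfied, which completes the proof of Theorem 11(3). ∎

## 7 Conclusions and future directions

Theorem 2 classifies Boolean #CSP on all minor-closed classes. Theorem 11 gives the same boundary, $\mathcal D$, for the Ising partition function with edge weights.

It also gives a polynomial-time algorithm for the maximum cut value on $D_k$-minor-free graphs with polynomially bounded integer weights $w_e$. Choose $q_e/p_e=2^{(n+1)w_e}$, where $n$ is the number of vertices, and read the optimum from the size of $\operatorname{Is}(G)/\prod_ep_e$. Our hardness proof uses cancellation, so it does not decide whether Max-Cut is NP-hard on $\mathcal D$. This would sharpen the known results for forbidden minors [15].

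The extension to symmetric Holant problems, also proposed in [21], is not addressed here. Section 4 is independent of the signatures and may be useful for it.

## References

1. T. Böhme, B. Mohar. Labeled $K_{2,t}$ minors in plane graphs. *J. Combin. Theory B*, 2002.
2. D. J. Brod, E. F. Galvão. Geometries for universal quantum computation with matchgates. arXiv:1207.2126.
3. J.-Y. Cai, Z. Fu. Holographic algorithm with matchgates is universal for planar #CSP over Boolean domain. *STOC*, 2017.
4. J.-Y. Cai, P. Lu, M. Xia. The complexity of complex weighted Boolean #CSP. *J. Comput. Syst. Sci.*, 2014.
5. R. Curticapean. Counting perfect matchings in graphs that exclude a single-crossing minor. Preprint, 2014.
6. R. Curticapean. Counting matchings with $k$ unmatched vertices in planar graphs. *ESA*, 2016.
7. R. Curticapean, M. Xia. Parameterizing the permanent: hardness for fixed excluded minors. *SOSA*, 2022.
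8. Z. Dvořák, R. Thomas. List-coloring apex-minor-free graphs. arXiv:1401.1399.
9. S. Fiorini, S. Kober, M. T. Seweryn, A. Shantanam, Y. Yuditsky. Face covers and rooted minors in bounded genus graphs. arXiv:2503.09230.
10. M. E. Fisher. On the dimer solution of planar Ising models. *J. Math. Phys.*, 1966.
11. A. Galluccio, M. Loebl. On the theory of Pfaffian orientations I, II. *Electron. J. Combin.*, 1999.
12. R. Ganian, E. J. Kim, F. Slivovsky, S. Szeider. Sum-of-products with default values: algorithms and complexity results. *ICTAI*, 2018.
13. M. Gorsky, E. Protopapas, S. Wiederrecht. Quickly excluding an annotated planar graph. arXiv:2602.06516.
14. H. Guo, T. Williams. The complexity of planar Boolean #CSP with complex weights. *J. Comput. Syst. Sci.*, 2020.
15. M. Kamiński. MAX-CUT and containment relations in graphs. *Theor. Comput. Sci.*, 2012.
16. R. Jozsa, A. Miyake. Matchgates and classical simulation of quantum circuits. *Proc. R. Soc. A*, 2008.
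17. V. Likhosherstov, Y. Maximov, M. Chertkov. Tractable minor-free generalization of planar zero-field Ising models. *J. Stat. Mech.*, 2020.
18. D. Marx. Parameterized graph separation problems. *Theor. Comput. Sci.*, 2006.
19. D. Marx, P. Seymour, P. Wollan. Rooted grid minors. *J. Combin. Theory B*, 2017. arXiv:1307.8138.
20. B. Meng, Y. Pan. Matchgate signatures under variable permutations. arXiv:2503.21194.
21. B. Meng, Y. Pan. Dichotomies for #CSP on graphs that forbid a clique as a minor. *ESA*, 2026. arXiv:2504.01354.
22. N. Robertson, P. D. Seymour. Graph minors X: Obstructions to tree-decomposition. *J. Combin. Theory B*, 1991. (The source of tangles and of the recursion scheme in Section 5.1.)
23. B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.*, 1999.
24. B. Mohar, C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.
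25. N. Robertson, P. D. Seymour. Graph minors V: Excluding a planar graph. *J. Combin. Theory B*, 1986.
26. N. Robertson, P. D. Seymour. Graph minors XX: Wagner's conjecture. *J. Combin. Theory B*, 2004.
27. P. D. Seymour. Disjoint paths in graphs. *Discrete Math.*, 1980.
28. Y. Shiloach. A polynomial solution to the undirected two paths problem. *J. ACM*, 1980.
29. G. Tesler. Matchings in graphs on non-orientable surfaces. *J. Combin. Theory B*, 2000.
30. D. M. Thilikos, S. Wiederrecht. Killing a vortex. *FOCS*, 2022. arXiv:2207.04923.
31. M. Van den Nest, W. Dür, R. Raussendorf, H. J. Briegel. Quantum algorithms for spin models and simulable gate sets for quantum computation. arXiv:0805.1214.
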